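\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\res}{\mathsf{res}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\rhohyp}{\rho_{hyp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short construction of generalized cusps]{A short construction of convex projective 3-manifolds with generalized cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

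\begin{abstract}
Ballas proved that an infinitesimally rigid cusped hyperbolic 3-manifold has properly convex deformations whose ends are generalized cusps of type 1 or type 2. We give a simpler proof. The holonomy representations are obtained from a Heegaard splitting by counting equations and applying the implicit function theorem. The argument uses no obstruction theory, and it does not require the representation varieties of the manifold or its cusps to be smooth.
\end{abstract}

\maketitle

Throughout, $M$ is an orientable finite volume hyperbolic 3-manifold with $k\geq 1$ cusps. We write $\Gamma=\pi_1M$, $G=\SL(4,\R)$ and $\g=\mathfrak{sl}(4,\R)$. A \emph{convex projective structure} on $M$ is a diffeomorphism onto the quotient of a properly convex domain by a discrete group of projective transformations. The Klein model makes the complete hyperbolic structure into an example, with holonomy $\rhohyp:\Gamma\to\SO(3,1)\subset G$.

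When this structure is deformed, its cusps may turn into the \emph{generalized cusps} of Cooper--Long--Tillmann \cite{CLT}. Ballas--Cooper--Leitner \cite{BCL} sorted these into four types, ranging from hyperbolic cusps (type 0) to cusps with diagonalizable holonomy (type 3). Following Heusener--Porti \cite{HP}, we call $M$ \emph{infinitesimally rigid rel.\ $\partial M$} if the restriction map
\[
\res:H^1(M,\g)\to H^1(\partial M,\g)
\]
is injective, where $\Gamma$ acts on $\g$ through $\Ad\circ\rhohyp$. Under this hypothesis, Ballas--Danciger--Lee \cite{BDL} found deformations with type 3 cusps. Our purpose is to give a simpler proof of the following theorem of Ballas, which treats the intermediate types.

\begin{theorem}[{\cite[Thm 0.1]{Ba}}]\label{main}
If $M$ is infinitesimally rigid rel.\ $\partial M$, then $M$ has a convex projective structure in which every end is a generalized cusp of type 1 or type 2.
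\end{theorem}

This follows from the next result by choosing $u$ with no zero coordinate.

\begin{theorem}\label{family}
If $M$ is infinitesimally rigid rel.\ $\partial M$, then there are a neighborhood $U$ of $0$ in $\R^k$ and a smooth family of representations $\rho_u:\Gamma\to G$, $u\in U$, with $\rho_0=\rhohyp$ and the following properties.
\begin{enumerate}
\item Each $\rho_u$ is the holonomy of a convex projective structure on $M$ whose ends are generalized cusps of type 0, 1 or 2.
\item If $u_j\neq0$, then the $j$th end has type 1 or 2.
\item The $\rho_u$ are pairwise non-conjugate, and the tangent map $\R^k\to H^1(M,\g)$ of the family at $0$ is injective.
\end{enumerate}
\end{theorem}

Parts (1) and (3) give the $k$-dimensional family of structures in \cite[Thm 0.2]{Ba}. Here, as in that paper, the dimension of a family is measured by its holonomy.

The proof in \cite{Ba} follows the plan of \cite{BDL}. It first shows that $\Hom(\Gamma,G)$ is smooth at $\rhohyp$, using obstruction theory, Artin's approximation theorem and the smoothness of $\Hom(\Z^2,G)$ at the cusp holonomy. It then describes the image of an augmented restriction map and shows, by computing the cohomology of the boundary, that this image is transverse to a slice of cusp holonomies. A further argument ensures that every cusp changes type.

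We impose the boundary conditions first. A Heegaard splitting of genus $g$ turns the problem of extending them over $M$ into $15g-15$ equations in $15g+3k$ unknowns, depending on a parameter $u\in\R^k$. The linearized equations have at most $15+3k$ independent solutions, all due to conjugation. They therefore have full rank, and the implicit function theorem applies. Since $u$ is free and $u_j\neq0$ forces the $j$th cusp to change type, nothing more is needed for Theorem \ref{main}.

The peripheral matrices we use are those of Ballas, and the idea of conjugating each cusp independently comes from \cite{BDL}. We quote three general theorems that \cite{Ba} also quotes: the classification of generalized cusps, the openness theorem of \cite{CLT}, and infinitesimal rigidity in $\SO(3,1)$. No lemma of \cite{Ba} or \cite{BDL} is assumed. Our count is in the spirit of Thurston's dimension bound \cite[Thm 5.6]{Th} and its generalization by Falbel--Guilloux \cite{FG}. Working in the representation variety of a Heegaard surface is Casson's idea \cite{AM}, and the smoothness of that variety goes back to Weil and Goldman \cite{Go}. The cup product on the boundary was used for these coefficients in \cite{HP}.

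\subsection*{Organization of the paper}
Sections \ref{convex} and \ref{cohomology} state the background results. Section \ref{slice} introduces the peripheral representations and proves the one cohomological fact that we need about them. Section \ref{count} carries out the count and proves Theorem \ref{family}.

\section{Properly convex geometry}\label{convex}

Let $\overline M$ be the compact manifold obtained by truncating the cusps of $M$ along horospherical tori $T_1,\dots,T_k$. We write $\partial M$ for its boundary and $\Delta_j=\pi_1T_j\subset\Gamma$ for the peripheral subgroups.

For us a \emph{generalized cusp} is a properly convex manifold diffeomorphic to $T^2\times[0,\infty)$ with strictly convex boundary. By \cite[Thm 0.1]{BCL}, such a cusp agrees with a homogeneous model after both are shrunk, and its \emph{type} is that of the model. Up to conjugacy and scalars, the holonomy of a model is a lattice in a group of upper triangular matrices parameterized by $(x,y)\in\R^2$. For types $0$, $1$, $2$ and $3$, the diagonals of these matrices are respectively
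\[
(1,1,1,1),\quad (e^x,1,1,1),\quad (e^x,e^y,1,1),\quad (e^x,e^y,e^{-\psi_1x-\psi_2y},1),
\]
where $\psi_1,\psi_2>0$.

The diagonal entries of a triangular representation are characters, called its \emph{weights}. The weights and their multiplicities depend only on the conjugacy class. The list above shows that, for any generalized cusp,
\begin{equation}\label{type}
\text{type}=(\text{number of distinct weights of the holonomy})-1.
\end{equation}

We pass from representations to structures by the following special case of a theorem of Cooper--Long--Tillmann.

\begin{theorem}[{\cite[Thm 0.2]{CLT}}]\label{clt}
Suppose that $\rho\in\Hom(\Gamma,G)$ is sufficiently close to $\rhohyp$ and that each $\rho(\Delta_j)$ is conjugate to a group of upper triangular matrices. Then $\rho$ is the holonomy of a convex projective structure on $M$ whose ends are generalized cusps.
\end{theorem}

\section{Twisted cohomology}\label{cohomology}

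We take $\SO(3,1)$ to be the subgroup of $G$ preserving the form $p_2^2+p_3^2-2p_1p_4$, and denote the matrix of this form by $J$. The map $A\mapsto\frac12(A-JA^tJ)$ is an $\SO(3,1)$-equivariant projection of $\g$ onto $\so(3,1)$. By the Borel density theorem, a matrix commuting with $\rhohyp(\Gamma)$ commutes with the identity component of $\SO(3,1)$ and is therefore scalar. Thus $\Gamma$ fixes no nonzero vector of $\g$.

A smooth path of representations $\rho_t$ has a \emph{tangent cocycle}
\[
z(\gamma)=\frac{d}{dt}\Big|_{t=0}\rho_t(\gamma)\rho_0(\gamma)^{-1},
\qquad z(\gamma\gamma')=z(\gamma)+\gamma\cdot z(\gamma').
\]
Conjugating $\rho_t$ by a path $h_t$ with $h_0=I$ adds the coboundary $\gamma\mapsto\dot h-\gamma\cdot\dot h$.

We identify $H^1(M,\g)$ with $H^1(\Gamma,\g)$ and $H^1(\partial M,\g)$ with $\bigoplus_jH^1(\Delta_j,\g)$. In de Rham cohomology the class of $z$ is represented by $df$, where $f$ is any smooth $\g$-valued function on the universal cover satisfying $f(\gamma p)=z(\gamma)+\gamma\cdot f(p)$. The cup product on $H^1(\partial M,\g)$ is
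\[
\omega([\eta],[\eta'])=\int_{\partial M}\tr(\eta\wedge\eta').
\]
If $\eta$ and $\eta'$ extend to closed forms on $\overline M$, the integral vanishes by Stokes' theorem. Hence
\begin{equation}\label{stokes}
\omega(\res\,z,\res\,z')=0\qquad\text{for all }z,z'\in H^1(M,\g).
\end{equation}

Finally, we need the classical infinitesimal rigidity of the complete structure among hyperbolic structures, due to Garland \cite{Ga}. It holds for every $M$, and we use it in the following form.

\begin{theorem}[{see \cite[Prop.\ 3.3]{HP}}]\label{garland}
For each $j$, let $\mu_j\in\Delta_j$ be a primitive element. A class in $H^1(\Gamma,\so(3,1))$ that restricts to zero on every cyclic group $\langle\mu_j\rangle$ is zero.
\end{theorem}

\section{The slice}\label{slice}

For complex numbers $w=a+ib$ and $v=x+iy$, define an element of $\g$ by
\[
m_w(v)=\begin{pmatrix}
0&x&y&0\\
0&ax&0&x\\
0&0&by&y\\
0&0&0&0
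\end{pmatrix}-\frac{ax+by}{4}\,I .
\]
These are the matrices of \cite[\S3]{Ba}. In the first term, the matrix coefficients of $x$ and $y$ have product zero in either order. So $v\mapsto\exp m_w(v)$ is a homomorphism $\C\to G$. For $w=0$, its image is the group of parabolic translations of $\HH^3$ fixing the ideal point $[e_1]$.

For each $j$, change basis by an orientation preserving isometry of $\HH^3$ so that $\Delta_j$ becomes a lattice in $\C$, with $\mu_j=1$ as a primitive element and $\rhohyp(v)=\exp m_0(v)$. Matrices attached to the $j$th cusp will always be written in this basis. We identify $T_j$ with $\C/\Delta_j$ and write $|T_j|$ for its area. Because the changes of basis preserve orientation, we may orient $M$ so that $dx\wedge dy$ gives the boundary orientation on every $T_j$.

The \emph{slice} is the family of representations of $\Delta_j$ given by
\[
\sigma_{w,\tau}(v)=\exp m_w(v+\tau y),\qquad (w,\tau)\in\C^2 .
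\]
Thus $\sigma_{0,0}=\rhohyp|_{\Delta_j}$, and $\tau$ changes the cusp shape while fixing $\mu_j$.

\begin{lemma}\label{weights}
Let $|\tau|<1$. The upper triangular representation $\sigma_{w,\tau}$ has one weight if $w=0$, and two or three distinct weights if $w\neq0$. Its conjugacy class determines a linear form $\ell_{w,\tau}$ on $\R^2$, which is smooth in $(w,\tau)$ and equals $ax+by+O(|w||\tau|)$.
\end{lemma}

\begin{proof}
Write $v+\tau y=X+iY$. Then $X$ and $Y$ are independent linear forms in $(x,y)$. Put $\ell_{w,\tau}=aX+bY$ and $\lambda=\exp(-\ell_{w,\tau}/4)$. The weights are $\lambda$, $\lambda e^{aX}$, $\lambda e^{bY}$ and $\lambda$. This gives the first claim. The second holds because $\lambda$ is the only repeated weight.
\end{proof}

\begin{lemma}\label{centralizer}
The subspace of $\g$ fixed by $\Delta_j$ has dimension at most $3$.
\end{lemma}

\begin{proof}
A matrix commuting with the unipotent group $\rhohyp(\Delta_j)$ commutes with the logarithms of its elements, and hence with $m_0(1)$ and $m_0(i)$. These maps send $e_4$ to $e_2$ and $e_3$, and $m_0(1)e_2=e_1$. So the matrix is determined by its value on $e_4$. Such matrices thus form a space of dimension at most $4$ containing $I$, and the trace condition removes one dimension.
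\end{proof}

For $(\dot w,\dot\tau)\in\C^k\times\C^k$, let $\kappa(\dot w,\dot\tau)\in H^1(\partial M,\g)$ be the class whose $j$th component is tangent to the path $t\mapsto\sigma_{t\dot w_j,t\dot\tau_j}$. The map $\kappa$ is $\R$-linear.

\begin{lemma}\label{pairing}
We have
\[
\omega\big(\kappa(\dot w,\dot\tau),\kappa(\dot w',\dot\tau')\big)
=-\frac14\sum_{j=1}^k|T_j|\,\im\big(\overline{\dot w_j}\,\dot w'_j\big).
\]
\end{lemma}

\begin{proof}
We work on one torus and drop the index $j$. The representations $\sigma_{w,\tau}$ are defined on all of $\C$, so the tangent cocycle extends to a smooth function $f:\C\to\g$ with
\[
f(v+v')=f(v)+\Ad(\exp m_0(v))f(v').
\]
Hence $df$ represents $\kappa(\dot w,\dot\tau)$, and $df_v=\Ad(\exp m_0(v))\circ df_0$. The form $df_0$ is the $t$-derivative at $0$ of the linear map $v\mapsto m_{t\dot w}(v+t\dot\tau y)$. It is upper triangular, with diagonal part $\dot a\,D_1\,dx+\dot b\,D_2\,dy$, where $\dot w=\dot a+i\dot b$ and
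\[
D_1=\tfrac14\diag(-1,3,-1,-1),\qquad D_2=\tfrac14\diag(-1,-1,3,-1).
\]
Let $f'$ be the function associated with $(\dot w',\dot\tau')$. The trace is $\Ad$-invariant and $\tr(D_1D_2)=-\frac14$, so at every point
\[
\tr(df\wedge df')=-\tfrac14(\dot a\dot b'-\dot b\dot a')\,dx\wedge dy.\qedhere
\]
\end{proof}

The next proposition is the only place where the hypothesis on $M$ is used.

\begin{proposition}\label{unique}
Suppose that $M$ is infinitesimally rigid rel.\ $\partial M$. There is a unit complex number $\zeta$ with the following property. If $z\in H^1(M,\g)$, $\dot r\in\R^k$ and $\dot\tau\in\C^k$ satisfy $\res\,z=\kappa(\zeta\dot r,\dot\tau)$, then $\dot r$, $\dot\tau$ and $z$ all vanish.
\end{proposition}

\begin{proof}
Call an angle $\theta\in[0,\pi)$ \emph{bad} if $\kappa(e^{i\theta}\dot r,\dot\tau)$ lies in the image of $\res$ for some nonzero $\dot r\in\R^k$ and some $\dot\tau\in\C^k$. If $\theta\neq\theta'$ are bad, with vectors $\dot r$ and $\dot r'$, then \eqref{stokes} and Lemma \ref{pairing} give
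\[
\sin(\theta'-\theta)\sum_j|T_j|\,\dot r_j\dot r'_j=0.
\]
So vectors belonging to different bad angles are orthogonal for a fixed inner product on $\R^k$, and there are at most $k$ bad angles. Take $\zeta=e^{i\theta}$ for any other $\theta\in[0,\pi)$.

Now let $\res\,z=\kappa(\zeta\dot r,\dot\tau)$. By the choice of $\zeta$ we have $\dot r=0$. The restriction of $z$ to $\Delta_j$ is then represented by the cocycle $c_j(v)=m_0(\dot\tau_jy)$, which takes values in $\so(3,1)$ and vanishes at $\mu_j$. The projection of $z$ to $H^1(\Gamma,\so(3,1))$ also restricts to the classes $[c_j]$, so it is zero by Theorem \ref{garland}.

It follows that $c_j(v)=\xi_j-v\cdot\xi_j$ for some $\xi_j\in\so(3,1)$, and that $\xi_j$ is fixed by $\mu_j$. In $\so(3,1)\cong\mathfrak{sl}(2,\C)$, the vectors fixed by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ are the strictly upper triangular matrices, and these are fixed by all of $\Delta_j$. Hence $c_j=0$ for each $j$, which means that $\dot\tau=0$. Now $\res\,z=0$, and so $z=0$ by hypothesis.
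\end{proof}

\section{The counting argument}\label{count}

Assume from now on that $M$ is infinitesimally rigid rel.\ $\partial M$, and fix $\zeta$ as in Proposition \ref{unique}. We write the slice parameters $w\in\C^k$ as
\begin{equation}\label{w}
w=\zeta(r+iu),\qquad r,u\in\R^k .
\end{equation}
We will prescribe $u$ and solve for everything else.

\begin{theorem}\label{reps}
There are representations $\rho_u:\Gamma\to G$ and elements $r\in\R^k$, $\tau\in\C^k$ and $h_1,\dots,h_k\in G$, all depending smoothly on $u$ near $0\in\R^k$, such that
\[
\rho_u|_{\Delta_j}=h_j\,\sigma_{w_j,\tau_j}\,h_j^{-1}\qquad(1\leq j\leq k),
\]
with $w$ given by \eqref{w}. At $u=0$ we have $\rho_0=\rhohyp$, $r=0$, $\tau=0$ and $h_j=I$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{family} assuming Theorem \ref{reps}]
For small $u$, Theorem \ref{clt} makes $\rho_u$ the holonomy of a convex projective structure whose ends are generalized cusps. By \eqref{type} and Lemma \ref{weights}, the $j$th end has type 0 if $w_j=0$, and type 1 or 2 otherwise. Since $u=\im(\overline\zeta w)$, this proves (1) and (2), and it also shows that $u\mapsto w$ is an immersion.

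By Lemma \ref{weights}, the conjugacy invariant $(\ell_{w_j,\tau_j})_{j}$ of $\rho_u$ agrees with $w$ to first order at $u=0$. It is therefore an injective function of $u$ near $0$, so the $\rho_u$ are pairwise non-conjugate. Finally, if a tangent vector $\dot u$ gives the zero class in $H^1(M,\g)$, then restricting to the boundary gives $\kappa(\dot w,\dot\tau)=0$. Lemma \ref{pairing} with $\dot w'=i\dot w$ forces $\dot w=0$, and hence $\dot u=0$.
\end{proof}

\subsection{Proof of Theorem \ref{reps}}
Choose a Heegaard splitting $\overline M=W\cup_\Sigma V$, where $V$ is a handlebody of genus $g$ and $W$ is obtained by attaching 1-handles to a collar of $\partial M$. Choosing the $\Delta_j$ suitably in their conjugacy classes, we have
\[
\pi_1W=\Delta_1*\dots*\Delta_k*\langle\delta_{k+1}\rangle*\dots*\langle\delta_g\rangle,
\]
where the last $g-k$ factors are infinite cyclic.

Let $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$ be standard generators of $\pi_1\Sigma$ such that the $\beta_l$ bound meridian discs of $V$. Their images generate $\pi_1W$ and satisfy
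\begin{equation}\label{relation}
[\alpha_1,\beta_1]\cdots[\alpha_g,\beta_g]=1 .
\end{equation}
The group $\Gamma$ is the quotient of $\pi_1W$ by the normal closure of the $\beta_l$. In particular, the $\alpha_l$ generate $\Gamma$.

\subsubsection*{The unknowns}
Let $Q=\R^k\times\C^k\times G^g$, a manifold of dimension $15g+3k$. Given $u\in\R^k$ and $q=(r,\tau,h_1,\dots,h_g)\in Q$, define $w$ by \eqref{w} and define a representation $\rho_{u,q}:\pi_1W\to G$ by
\[
\rho_{u,q}|_{\Delta_j}=h_j\,\sigma_{w_j,\tau_j}\,h_j^{-1}\quad(j\leq k),
\qquad
\rho_{u,q}(\delta_l)=h_l\,\rhohyp(\delta_l)\quad(l>k).
\]
At $u=0$ and $q_0=(0,0,I,\dots,I)$, this is the pullback of $\rhohyp$. We must find $q$, as a smooth function of $u$, such that $\rho_{u,q}(\beta_l)=I$ for all $l$.

\subsubsection*{The equations}
These are $15g$ scalar equations, but \eqref{relation} makes $15$ of them redundant. To see this, consider the map
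\[
\Phi:G^g\times G^g\to G,\qquad \Phi(A,B)=[A_1,B_1]\cdots[A_g,B_g],
\]
near the point $A_l=\rhohyp(\alpha_l)$, $B_l=I$. Its derivative in $B$ at this point is
\[
(\xi_1,\dots,\xi_g)\mapsto\sum_l(\alpha_l\cdot\xi_l-\xi_l).
\]
A vector orthogonal to the image under the trace form is fixed by each $\alpha_l$, hence by $\Gamma$, and so is zero. Thus $\Phi$ is a submersion at this point, and nearby $\Phi^{-1}(I)$ is a manifold of dimension $30g-15$. Inside it, the set $\{B_1=\dots=B_g=I\}$ is a submanifold of dimension $15g$. It is therefore locally the zero set of a submersion $\phi$ from $\Phi^{-1}(I)$ to $\R^{15g-15}$.

By \eqref{relation}, we may define a smooth map near $(0,q_0)$ by
\[
F(u,q)=\phi\big((\rho_{u,q}(\alpha_l))_l,(\rho_{u,q}(\beta_l))_l\big)\in\R^{15g-15}.
\]
Then $F(u,q)=0$ exactly when $\rho_{u,q}$ descends to $\Gamma$. Moreover, since $\phi$ is a submersion, a tangent vector at $(0,q_0)$ lies in the kernel of $dF$ exactly when its tangent cocycle vanishes on all the $\beta_l$. As the $\beta_l$ act trivially on $\g$, such a cocycle descends to $\Gamma$.

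\subsubsection*{The count}
Let $K\subset T_{q_0}Q$ be the kernel of the partial derivative $\partial F/\partial q$ at $(0,q_0)$. Each $\dot q=(\dot r,\dot\tau,\dot h_1,\dots,\dot h_g)\in K$ gives a cocycle $z$ on $\Gamma$, which depends linearly on $\dot q$ and satisfies $\res[z]=\kappa(\zeta\dot r,\dot\tau)$. By Proposition \ref{unique}, $\dot r=0$, $\dot\tau=0$ and $z$ is a coboundary. So the linear map $\dot q\mapsto z$ has rank at most $\dim\g=15$.

Because $\dot r$ and $\dot\tau$ vanish, we have
\[
z(\gamma)=\dot h_j-\gamma\cdot\dot h_j\quad(\gamma\in\Delta_j),
\qquad
z(\delta_l)=\dot h_l\quad(l>k).
\]
If $z=0$, then $\dot h_l=0$ for $l>k$ and $\dot h_j$ is fixed by $\Delta_j$ for $j\leq k$. By Lemma \ref{centralizer}, the kernel of $\dot q\mapsto z$ has dimension at most $3k$. Hence $\dim K\leq15+3k$, and the rank of $\partial F/\partial q$ is at least
\[
(15g+3k)-(15+3k)=15g-15 .
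\]
Thus $\partial F/\partial q$ is surjective. The implicit function theorem gives a smooth map $u\mapsto q(u)$ near $0$ with $q(0)=q_0$ and $F(u,q(u))=0$. The representations $\rho_{u,q(u)}$ descend to $\Gamma$ and have the required properties. \qed

\begin{thebibliography}{99}

\bibitem{AM} S.~Akbulut and J.~D.~McCarthy, \emph{Casson's invariant for oriented homology 3-spheres: an exposition}, Mathematical Notes 36, Princeton University Press, 1990.

\bibitem{Ba} S.~A.~Ballas, \emph{Constructing convex projective 3-manifolds with generalized cusps}, J. London Math. Soc. (2) \textbf{103} (2021); arXiv:1805.09274.

\bibitem{BCL} S.~A.~Ballas, D.~Cooper and A.~Leitner, \emph{Generalized cusps in real projective manifolds: classification}, J. Topol. \textbf{13} (2020); arXiv:1710.03132.

\bibitem{BDL} S.~A.~Ballas, J.~Danciger and G.-S.~Lee, \emph{Convex projective structures on nonhyperbolic three-manifolds}, Geom. Topol. \textbf{22} (2018); arXiv:1508.04794.

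\bibitem{CLT} D.~Cooper, D.~Long and S.~Tillmann, \emph{Deforming convex projective manifolds}, Geom. Topol. \textbf{22} (2018), 1349--1404; arXiv:1511.06206.

\bibitem{FG} E.~Falbel and A.~Guilloux, \emph{Dimension of character varieties for 3-manifolds}, Proc. Amer. Math. Soc. \textbf{145} (2017); arXiv:1510.00567.

\bibitem{Ga} H.~Garland, \emph{A rigidity theorem for discrete subgroups}, Trans. Amer. Math. Soc. \textbf{129} (1967), 1--25.

\bibitem{Go} W.~M.~Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. \textbf{54} (1984), 200--225.

\bibitem{HP} M.~Heusener and J.~Porti, \emph{Infinitesimal projective rigidity under Dehn filling}, Geom. Topol. \textbf{15} (2011); arXiv:0908.2863.

\bibitem{Th} W.~P.~Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1980.

\end{thebibliography}

\end{document}
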